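# Gluing in discretely gauged Wu Chern-Simons theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Monnier's *Topological field theories on manifolds with Wu structures* attaches to an integral lattice a field theory functor in dimension $4\ell+3$. Its partition function is a finite sum and its state spaces are Heisenberg modules. We show that these two features are incompatible unless the lattice is self-dual, so the theorem is false as stated. We then give short proofs of two corrected statements, for all $\ell$, all lattices and all local systems. The first keeps the partition function and yields a functor with larger state spaces. The second recovers the Heisenberg modules as a square root of this functor, with gluing up to a phase. The phase cannot be removed in general.

## 1 Introduction and summary

Let $n=2\ell+1$, and let $\Lambda$ be an integral Euclidean lattice with discriminant group $\Gamma=\Lambda^*/\Lambda$. Monnier [1] studies manifolds carrying a local system $\bar\Lambda$, a Wu structure and a flat background field $u$. He defines a Chern-Simons action $S$ and gauges $\Gamma$. His main result, Theorem 10.5, asserts that the outcome is a field theory functor. Its partition function on a closed $(2n+1)$-manifold is

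$$Z(M,u)=\mu(M)\sum_{e\in H^n(M;\bar\Gamma)}\exp 2\pi i S(M,u+e),\qquad \mu(M)=\prod_{i<n}|H^i(M;\bar\Gamma)|^{(-1)^{n-i}},\tag{1.1}$$

and its state space on a closed $2n$-manifold $N$, when non-zero, has dimension

$$|H^n(N;\bar\Gamma)|^{1/2}.\tag{1.2}$$

Our goal is a simpler proof of this theorem. **We cannot prove it as printed, because it is false.** The partition function of a field theory on $N\times S^1$ is the dimension of its state space on $N$. For $N=S^n\times S^n$, formula (1.1) gives $|\Gamma|^2$, while (1.2) gives $|\Gamma|$. One of the two formulas must be given up, and we treat both options.

**Keeping the partition function.** Theorem 6.3 provides a field theory functor with partition function (1.1), given on manifolds with boundary by the finite path integral of [1]. It needs no extra structure $\epsilon$, no admissibility condition and no constraint on Arf invariants. On the manifolds allowed in [1], the dimension of its state spaces is the square of (1.2).

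**Keeping the Heisenberg modules.** Theorem 7.4 shows that, on these manifolds, the functor is an invertible theory tensored with the endomorphisms of a projective theory. The state spaces of the latter are irreducible Heisenberg modules of dimension (1.2). Already for $\Lambda=\sqrt2\,\mathbb Z$, no rescaling of its operators makes it a functor.

**The simplification.** In [1], the Heisenberg modules are built first and glued afterwards. We reverse the order. Gluing is then Fubini's theorem for finite sums, and the modules come from linear algebra. The argument uses no E-theory, polarizations, Maslov indices, Gauss sums or classification of finite quadratic forms. Neither the prime 2 nor the anomalous case needs separate treatment. We use standard algebraic topology and the classification of Picard groupoids, and no proof relies on a lemma of [1].

**Relation to existing literature.** The method of Section 6 is due to Freed and Quinn [2, 3]. Its higher degree version, including the measure identity behind Lemma 2.1, appears in [4]; see also [5]. Defining the action by bounding manifolds goes back to [6, 7], and extending it by divisibility is an idea of Brown [8]. The passage from bordism invariants to invertible theories is known from [7, 9, 10].

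Theorem 7.4 is an analogue of the theorem of Turaev and Walker that the Turaev-Viro theory is the squared modulus of the Reshetikhin-Turaev theory [11]. Characterizing a vector by its invariance under a lifted Lagrangian subgroup is familiar from [12] and [1]. In three dimensions, the projective nature of abelian Chern-Simons theory is well known [13, 14].

**Organization of the paper.** Sections 2 and 3 define the fields and the action. Section 4 contains the counterexamples. Section 5 constructs the prequantum theory, and Sections 6 and 7 prove the two theorems. Appendix A treats the Wu class with local coefficients.

## 2 Background structures and fields

### 2.1 Manifolds

Put $G=O(\Lambda)$, $V=\Lambda\otimes\mathbb R$ and $T=V/\Lambda$, all regarded as discrete groups. Fix a fibration $B\to BSO\times BG$. A *$\mathfrak W$-manifold* is a compact smooth manifold with a lift to $B$ of the classifying map of its stable tangent bundle. It is oriented, and every $G$-module $A$ defines a local system $\bar A$ on it. Outside the appendix, all manifolds are $\mathfrak W$-manifolds.

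Wu structures are the case where $B$ classifies trivializations of the class $\nu$ of Appendix A. This choice of $B$ is needed only for the existence of an action, Proposition 3.2.

For a closed $2n$-manifold $N$ we write $\mathsf E_N=H^n(N;\bar\Gamma)$. By Poincaré duality, the $\mathbb Q/\mathbb Z$-valued pairing $\int_N x\cup x'$ on $\mathsf E_N$ is perfect.

### 2.2 Fields

A *flat field* is a singular cochain $h\in C^n(M;\bar V)$ whose *flux* $a=-dh$ is $\bar\Lambda$-valued. This is the differential cocycle $(a,h,0)$ of [1]. A gauge transformation adds $b+dj$, with $b$ valued in $\bar\Lambda$ and $j$ in $\bar V$. For *discrete fields* and their gauge transformations, we require $h$ and $j$ to be $\bar\Lambda^*$-valued. The gauge classes of flat and discrete fields form $H^n(M;\bar T)$ and $H^n(M;\bar\Gamma)$ respectively.

Let $\mathcal B$ be the bordism category of closed $2n$-manifolds with a flat field. Bordisms are taken up to diffeomorphism, homotopy of the $\mathfrak W$-structure and gauge transformation, all relative to the boundary. The simplices lying in $M$ or in $M'$ compute the cohomology of $M'\circ M$. Hence matching fields glue, uniquely up to a gauge transformation vanishing on both pieces. The bordism categories of [1] map to $\mathcal B$ by forgetting data.

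We write $M^\dagger$ for the reversed bordism. As usual, $M\times I$ is a bordism relative to the boundary from $M^\dagger\circ M$ to the identity.

Gauge transformations extend from subspaces, since they are arbitrary cochains. In particular, they can be interpolated to zero along a cylinder. This has two consequences. Gauge equivalent fields are bordant. Moreover, a gauge transformation that does not vanish on one end of a bordism has the effect of composing it with a cylinder at that end.

### 2.3 Measure

Let $(X,Y)$ be a finite CW pair with a local system, and let $e_0$ be a discrete field on $Y$. Denote by $\mathsf E(X,Y;e_0)$ the set of discrete extensions of $e_0$ to $X$, modulo gauge transformations vanishing on $Y$. It is either empty or a torsor for $H^n(X,Y;\bar\Gamma)$. Put

$$\mu(X,Y)=\prod_{i<n}|H^i(X,Y;\bar\Gamma)|^{(-1)^{n-i}}.$$

**Lemma 2.1.** *Let $Y_0\subset Y_1\subset X$, and let $f$ be a vector-valued function on $\mathsf E(X,Y_0;e_0)$. For any choice of representatives $e_1$,*

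$$\mu(X,Y_0)\sum_{e\in\mathsf E(X,Y_0;e_0)}f(e)=\mu(Y_1,Y_0)\sum_{e_1\in\mathsf E(Y_1,Y_0;e_0)}\mu(X,Y_1)\sum_{e\in\mathsf E(X,Y_1;e_1)}f(e).$$

*Proof.* Gauge transformations extend from $Y_1$ to $X$. So $\mathsf E(X,Y_1;e_1)$ maps onto the set of classes in $\mathsf E(X,Y_0;e_0)$ that restrict to the class of $e_1$. This map is $k$-to-one, where $k$ is the order of the kernel of $H^n(X,Y_1;\bar\Gamma)\to H^n(X,Y_0;\bar\Gamma)$. Truncate the exact sequence of the triple at this kernel and take the alternating product of the orders. The result is $\mu(X,Y_0)=k\,\mu(Y_1,Y_0)\,\mu(X,Y_1)$. ∎

### 2.4 Several classes on one manifold

The next lemma replaces most cochain computations.

**Lemma 2.2.** *Let $M$ be a closed $d$-manifold with classes $x_i\in H^{p_i}(M;\bar A_i)$, where $1\le i\le k$ and $p_i\geq1$. Put $p=\sum p_i$. Suppose that $d<p$, or that $d=p$ and $x_1\cup\dots\cup x_k$ vanishes in $H^d(M;\bar A_1\otimes\dots\otimes\bar A_k)$. Then, in the bordism group of manifolds with $k$ such classes,*

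$$\sum_{\delta\in\{0,1\}^k}(-1)^{k-\sum\delta_i}\,[M,\delta_1x_1,\dots,\delta_kx_k]=0.\tag{2.1}$$

*In particular, a character of this group that is trivial whenever one of the classes is zero is also trivial on $[M,x_1,\dots,x_k]$.*

*Proof.* The bordism group is $\Omega_d(X)$, where $X\to B$ is the bundle with fibre $\prod K(A_i,p_i)$. Let $X_i\subset X$ be the subbundle where the $i$th coordinate is the base point. Let $r_i:X\to X_i$ be the retraction, and put $X'=\bigcup X_i$.

The sum (2.1) is $\prod(1-r_{i*})[M,x]$. The $r_i$ commute, so they split the exact sequences obtained by passing to bordism relative to $X_1$, then $X_1\cup X_2$, and so on. Thus $\Omega_d(X)\to\Omega_d(X,X')$ is injective on the image of $\prod(1-r_{i*})$. It suffices to show that $[M,x]$ vanishes in $\Omega_d(X,X')$.

By the Künneth theorem and the Serre spectral sequence, $H_*(X,X';\mathbb Z)$ vanishes below degree $p$ and equals $H_0(B;\bigotimes\bar A_i)$ in degree $p$. The Thom isomorphism and the Hurewicz theorem give $\Omega_d(X,X')=H_d(X,X';\mathbb Z)$ for $d\le p$. For $d=p$, the class $[M,x]$ corresponds to the image of $(x_1\cup\dots\cup x_k)\cap[M]$. ∎

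## 3 Action

### 3.1 Definition

Let $h$ be a flat field on a closed $(2n+1)$-manifold $M=\partial W$, and suppose that its flux extends to a cocycle $a_W\in Z^{n+1}(W;\bar\Lambda)$. Extend $h$ to a cochain $h_W$. Then $\omega=a_W+dh_W$ is a real cocycle vanishing on $M$, and its relative class does not depend on $h_W$.

**Definition 3.1.** An *action* is an $\mathbb R/\mathbb Z$-valued function $S$ of closed $(2n+1)$-manifolds with a flat field, additive under disjoint union, such that $S(M,0)=0$ and, in the situation above,

$$S(\partial W,h)=\tfrac12\int_W\omega\cup\omega \mod 1.\tag{3.1}$$

The case $\omega=0$ shows that an action is a bordism invariant. Equation (3.1) is the boundary formula stated for the action of [1] in its Proposition 4.6, when the Wu structure extends to $W$. Our theorems hold for every action, so they apply to that of [1] whatever universal choices enter its definition. Existence has a direct proof.

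**Proposition 3.2.** *Actions exist on manifolds with Wu structures.*

*Proof.* In the bordism group of pairs $(M,h)$, let $K$ be the subgroup where $(M,a)$ bounds. Take two representatives of an element of $K$, with fillings $W$ and $W'$. Join the fillings by a bordism carrying a flat field, to get a closed manifold $X$ with a class $a_X\in H^{n+1}(X;\bar\Lambda)$. Then

$$\int_W\omega\cup\omega-\int_{W'}\omega'\cup\omega'=\int_Xa_X\cup a_X .$$

This integer is even by Lemma A.1, as $\nu$ vanishes on $X$. So (3.1) defines a homomorphism on $K$. Since $\mathbb R/\mathbb Z$ is divisible, it extends to a homomorphism $S'$ on the whole group. Put $S(M,h)=S'(M,h)-S'(M,0)$. The subtracted term vanishes when $M$ bounds, so (3.1) still holds. ∎

From now on we fix an action $S$.

### 3.2 Quadratic property

**Proposition 3.3.** *For flat fields $h,h'$ with fluxes $a,a'$ on a closed $(2n+1)$-manifold,*

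$$S(M,h+h')=S(M,h)+S(M,h')+\int_Ma\cup h'.$$

*Proof.* Apply Lemma 2.2 to $a$ and $a'$, using $2n+1<2(n+1)$. We get a manifold $W$ with boundary $M\sqcup-M\sqcup-M\sqcup M$, over which the fluxes of the fields $g=(h,h,0,0)$ and $g'=(h',0,h',0)$ both extend. Now $S(\partial W,g)=S(\partial W,g')=0$, while

$$S(\partial W,g+g')=S(M,h+h')-S(M,h)-S(M,h').$$

By (3.1), this difference equals $\int_W\omega\cup\omega'$. We have

$$\omega\cup\omega'=a_W\cup a'_W+d(a_W\cup g'_W+g_W\cup\omega').$$

The first term is integral and $\omega'$ vanishes on $\partial W$, so Stokes' formula gives $\int_Ma\cup h'$ modulo 1. ∎

## 4 Partition function

In this section, the local system is constant and $u=0$. If $H^*(M;\mathbb Z)$ is torsion-free, every discrete field is equivalent to one with zero flux. The Lagrangian of [1] vanishes identically on such a field. So does any action, by (3.1) applied to $M\times I$. In terms of Betti numbers, (1.1) becomes

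$$Z(M,0)=|\Gamma|^{\,b_n-b_{n-1}+\dots+b_1-b_0}.\tag{4.1}$$

**Proposition 4.1.** *Theorem 10.5 of [1] fails for every $\ell$ and every lattice with $\Gamma\neq0$.*

*Proof.* Give $N=S^n\times S^n$ a Wu structure extending over $S^n\times D^{n+1}$. It is admissible, since there is no torsion, and it has Arf invariant zero, since it bounds. Its state space in [1] has dimension at most $|\Gamma|$. The gluing formula [1, (10.1)] expresses $Z(N\times S^1,0)$ as the trace of the cylinder. The cylinder is an idempotent, so this trace is at most $|\Gamma|$. But (4.1) gives $|\Gamma|^2$. ∎

There is also an obstruction that uses only composition, with no traces or inner products. Take $\Lambda=\sqrt2\,\mathbb Z$, for which the Wu structure is unique, and put $P=\mathbb{CP}^{2\ell}$.

**Proposition 4.2.** *Let $F$ be a functor from bordisms to vector spaces with $F(\emptyset)=\mathbb C$ and $\dim F(S^1\times S^1\times P)\le2$. Then $p=F(S^1\times S^2\times P)$ and $q=F(S^3\times P)$ satisfy*

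$$(p-q)^2(p+2q)=0.$$

*Proof.* Fill $S^1\times S^1$ by the solid tori with meridians $(1,0)$, $(0,1)$ and $(1,1)$. Let $M_1,M_2,M_3$ be their products with $P$. Any two of the meridians meet once. So $M_i^\dagger\circ M_j$ is $S^3\times P$ for $i\ne j$, and it is $S^1\times S^2\times P$ for $i=j$. The matrix

$$\big(F(M_i^\dagger)F(M_j)\big)_{ij}=\begin{pmatrix}p&q&q\\q&p&q\\q&q&p\end{pmatrix}$$

has rank at most 2, so its determinant vanishes. ∎

Here (1.2) gives dimension 2, and (4.1) gives $p=1$ and $q=\frac12$. The determinant is $\frac12$, so (1.1) and (1.2) are incompatible even with composition.

**Remark 4.3.** Section 3.5 of [1] prints $\mathsf E^p\simeq H^{2\ell+2+p}$ for the groups entering $\mu$. Proposition 3.1 there, as well as [4], shows that $H^{2\ell+1+p}$ is meant, which gives (1.1). The literal reading does not help. For $\ell=0$ it assigns $1$ to the 3-torus, instead of the dimension $|\Gamma|$.

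## 5 Prequantum theory

Let $\mathcal L$ be the groupoid of $\mathbb Z_2$-graded Hermitian lines and even unitary maps, with the Koszul symmetry. Consider the analogue of $\mathcal B$ with any fixed number of flat or discrete fields. A *line theory* is a symmetric monoidal functor from this category to $\mathcal L$ that takes equal values on morphisms which are bordant relative to their boundary.

**Lemma 5.1.** *Every $U(1)$-valued character of the bordism group in dimension $2n+1$ is the partition function of a line theory, unique up to monoidal isomorphism. Two monoidal isomorphisms between given line theories differ by a character of the bordism group in dimension $2n$.*

*Proof.* Identify morphisms that are bordant relative to their boundary. Then $M^\dagger$ is inverse to $M$, and $-N$ is a monoidal inverse of $N$. We obtain a Picard groupoid $\mathcal P$, whose groups $\pi_0$ and $\pi_1$ are the bordism groups in dimensions $2n$ and $2n+1$.

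We use the classification of Picard groupoids [15], [16, Appendix A]. The symmetry of $x\otimes x$ defines a homomorphism $\pi_0\to\pi_1$ with values of order at most 2. Any pair of homomorphisms $f_i:\pi_i\mathcal P\to\pi_i\mathcal P'$, $i=0,1$, intertwining these maps is induced by a symmetric monoidal functor. The isomorphism classes of such functors form a torsor for $\mathrm{Ext}(\pi_0\mathcal P,\pi_1\mathcal P')$.

For $\mathcal P'=\mathcal L$, the map $\pi_0\to\pi_1$ is the inclusion $\{\pm1\}\subset U(1)$. So every $f_1$ has exactly one compatible $f_0$. The Ext group vanishes because $U(1)$ is divisible. Finally, a monoidal automorphism of a functor to $\mathcal L$ is by definition a character of $\pi_0\mathcal P$. ∎

The *prequantum theory* $\mathcal S$ is a line theory on $\mathcal B$ with partition function $\exp2\pi iS$. It satisfies $\mathcal S(M^\dagger,h)=\mathcal S(M,h)^{-1}=\mathcal S(M,h)^*$. As $S(M,0)=0$, the lemma lets us identify $\mathcal S(N,0)=\mathbb C$ so that $\mathcal S(M,0)=1$ for every bordism.

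Unlike [1, Proposition 5.2], we never replace a line by zero. That would contradict $|\mathcal S(N\times S^1,h)|=1$.

## 6 Gluing

### 6.1 State space

For an object $(N,u)$ of $\mathcal B$, define

$$\mathcal R(N,u)=\Big(\bigoplus_e\mathcal S(N,u+e)\Big)\Big/\big(s\sim\mathcal S(N\times I,u+c)\,s\big).$$

Here $e$ and $c$ run over all discrete fields on $N$ and on $N\times I$, and $u$ is pulled back to the cylinder. Two discrete fields are joined by a cylinder exactly when they have the same class in $\mathsf E_N$. Each class therefore contributes a line if all cylinders from a representative to itself act trivially, and zero otherwise.

We declare these lines orthogonal and put $\|[s]\|^2=\mu(N)^{-1}\|s\|^2$ on each of them. This makes $\mathcal R(N,u)$ a finite dimensional graded Hilbert space.

### 6.2 Operators associated to bordisms

For a bordism $(M,u)$ from $N_0$ to $N_1$ and a vector $s\in\mathcal S(N_0,u+e_0)$, put

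$$\mathcal R(M,u)\,s=\mu(M,N_0)\sum_{e\in\mathsf E(M,N_0;e_0)}[\mathcal S(M,u+e)\,s]\ \in\ \mathcal R(N_1,u).\tag{6.1}$$

The summand is well defined, because changing the representative $e$ composes the bordism with a cylinder at $N_1$.

**Proposition 6.1.** *The vector (6.1) depends only on $[s]$, and $\mathcal R$ is a symmetric monoidal functor.*

*Proof.* Let $M'$ be a bordism starting at $N_1$. Apply Lemma 2.1 to $N_0\subset M\subset M'\circ M$. Excision replaces the pair $(M'\circ M,M)$ by $(M',N_1)$. Since $\mathcal S$ is a functor, we get

$$\mathcal R(M'\circ M,u)\,s=\mu(M,N_0)\sum_{e\in\mathsf E(M,N_0;e_0)}\mathcal R(M',u)\big(\mathcal S(M,u+e)\,s\big)\tag{6.2}$$

for any choice of representatives $e$.

First let $M$ be the identity cylinder. Then $\mu(M,N_0)=1$ and the sum has a single term, represented by any discrete field $c$ extending $e_0$. So (6.2) says that $\mathcal R(M',u)$ respects the relation $\sim$, and (6.1) says that $\mathcal R$ preserves identities. For general $M$, (6.2) now reads

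$$\mathcal R(M'\circ M,u)=\mathcal R(M',u)\,\mathcal R(M,u).$$

On a disjoint union, the sets of fields are products and $\mu$ is multiplicative. Hence $\mathcal R$ inherits the symmetric monoidal structure of $\mathcal S$. ∎

**Proposition 6.2.** *Let $s_i\in\mathcal S(N_i,u+e_i)$ have non-zero classes. Then*

$$\langle[s_1],\mathcal R(M,u)[s_0]\rangle=\mu(M,\partial M)\sum_{e\in\mathsf E(M,\partial M;e_0\sqcup e_1)}\langle s_1,\mathcal S(M,u+e)s_0\rangle .\tag{6.3}$$

*Moreover, $\mathcal R(M^\dagger,u)=\mathcal R(M,u)^*$, and $\mathcal R(-N,u)\simeq\overline{\mathcal R(N,u)}$ isometrically.*

*Proof.* Apply Lemma 2.1 to $N_0\subset\partial M\subset M$. Only the class of $e_1$ contributes to the outer sum, and the factor $\mu(\partial M,N_0)=\mu(N_1)$ cancels against the inner product. This gives (6.3). Reversing the bordism conjugates its right-hand side, which proves the statement about adjoints.

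Now bend the cylinder into a bordism $C$ from $-N\sqcup N$ to $\emptyset$. The pairing $\mathcal R(C,u)$ is perfect, because monoidal functors preserve duals. It pairs each line only with the line over the same class of $\mathsf E_N$. On two such lines all the terms of (6.3) agree. So for unit vectors $s'$ and $s$, the pairing of $[s']$ with $[s]$ has modulus

$$\mu(C,\partial C)\,|H^n(C,\partial C;\bar\Gamma)|=\mu(N)^{-1}=\|[s']\|\,\|[s]\|,$$

where we used $H^i(C,\partial C;\bar\Gamma)=H^{i-1}(N;\bar\Gamma)$. ∎

Under this isometry, the statement about adjoints takes the form $\mathcal R(-M,u)=\overline{\mathcal R(M,u)}$ used in [1]. Formula (6.3) is the path integral [1, (9.1)] with fixed boundary values, and for closed $M$ it is (1.1).

### 6.3 Main theorem

Propositions 6.1 and 6.2 together prove the first corrected statement.

**Theorem 6.3.** *For every $\ell$, $\Lambda$ and action $S$, the assignment $\mathcal R$ is a symmetric monoidal dagger functor from $\mathcal B$ to finite dimensional $\mathbb Z_2$-graded Hilbert spaces. Its partition function is (1.1).*

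**Remark 6.4.** Forgetting the grading leaves a monoidal dagger functor to ordinary Hilbert spaces, which is the definition of a field theory functor in [1, Section 5.1]. The grading enters only the symmetry, and hence turns the trace in the gluing formula into a supertrace. The parity of $\mathcal S(N,h)$ is the sign $\exp2\pi iS(N\times S^1,h)$. If this sign is always $+1$, as [1, Proposition 4.11] asserts, the grading is trivial. We do not need that assertion.

## 7 Wilson operators and Heisenberg modules

### 7.1 Multiplying prequantum lines

**Proposition 7.1.** *For $h$ flat and $e$ discrete, there are unitary products*

$$\mathcal S(N,h)\otimes\mathcal S(N,e)\to\mathcal S(N,h+e),$$

*compatible with disjoint unions, with unit $1\in\mathcal S(N,0)$, and such that on every bordism*

$$\mathcal S(M,h+e)(s\cdot s')=\mathcal S(M,h)s\cdot\mathcal S(M,e)s'.\tag{7.1}$$

*On discrete fields the product is associative. For $s\in\mathcal S(N,e)$ and $s'\in\mathcal S(N,e')$, with parities $|s|$ and $|s'|$, it satisfies*

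$$s\cdot s'=(-1)^{|s||s'|}\exp\Big(2\pi i\int_Ne\cup e'\Big)\,s'\cdot s.\tag{7.2}$$

*Proof. Construction.* Choose a fundamental cycle on each connected closed $2n$-manifold, so that cocycles can be integrated over bordisms. For two flat fields, $a\cup h'$ is closed modulo 1. Therefore

$$\mathcal F(N,h,h')=\mathbb C,\qquad\mathcal F(M,h,h')=\exp2\pi i\int_Ma\cup h'$$

is a line theory. It is identically 1 when $h=0$, and also when $h'$ is discrete, since $a\cup h'$ is then integral. Proposition 3.3 and Lemma 5.1 give a monoidal isomorphism

$$m_{h,h'}:\mathcal S(h)\otimes\mathcal S(h')\otimes\mathcal F(h,h')\to\mathcal S(h+h').$$

The maps $m_{h,0}$, $m_{0,h'}$ and $m_{0,0}$ are bordism characters. Dividing $m$ by $m_{h,0}\,m_{0,h'}\,m_{0,0}^{-1}$, we make it the identity when either field is zero. Restricting $m$ to discrete $h'$ defines the product, and (7.1) is its naturality.

*Associativity.* The two bracketings of three discrete fields differ by a bordism character. This character is trivial when one field is zero. Since $2n<3n$, it is trivial by Lemma 2.2.

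*Commutator.* Steenrod's formula for $\cup_1$ [17, Theorem 5.1] gives

$$h\cup a'-a'\cup h=d(h\cup_1a')+a\cup_1a'.$$

Combined with $d(h\cup h')=h\cup a'-a\cup h'$, it yields

$$a'\cup h=a\cup h'+d(h\cup h'-h\cup_1a')\mod1.$$

So multiplication by $\kappa=\exp2\pi i\int_N(h\cup h'-h\cup_1a')$ is an isomorphism from $\mathcal F(h,h')$ to $\mathcal F(h',h)$. Let $\tau$ be the Koszul symmetry. Then $m_{h,h'}$ and $m_{h',h}\circ(\tau\otimes\kappa)$ differ by a bordism character of two *flat* fields, which is trivial when either field is zero.

The map $\Gamma\otimes\Gamma\to T\otimes T$ vanishes, because $\Gamma$ is finite and $T$ is divisible. So the classes of two discrete fields have zero cup product in $H^{2n}(N;\bar T\otimes\bar T)$, and the character is trivial on them by Lemma 2.2. For such fields $h\cup_1a'$ is integral, and (7.2) follows. ∎

By (6.1) and (7.1), the product induces unitary identifications

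$$\mathcal R(N,u)\simeq\mathcal S(N,u)\otimes\mathcal R(N,0),\qquad\mathcal R(M,u)=\mathcal S(M,u)\otimes\mathcal R(M,0).\tag{7.3}$$

Applied to cylinders, (7.1) also shows that the product makes $\mathsf A_N=\mathcal R(N,0)$ an associative algebra. Its elements play the role of the Wilson operators.

### 7.2 The Heisenberg group and its module

As in [1, Section 4.6], call $N$ *admissible* if $S(N\times S^1,e)=0$ for every discrete field $e$. Here $N\times S^1$ is the identity cylinder with its ends glued. The objects considered in [1] are all assumed admissible, and we make the same assumption from now on.

Gluing the ends of a cylinder computes its supertrace. Admissibility therefore means that every line $\mathcal S(N,e)$ is even and that every cylinder from $e$ to itself acts trivially. So $\mathsf A_N$ has one line for each element of $\mathsf E_N$. The classes of unit vectors form a central extension $\mathsf H_N$ of $\mathsf E_N$ by $U(1)$, whose commutator is the cup product pairing by (7.2).

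Let $\mathsf I_N$ be an irreducible unitary representation of $\mathsf H_N$ in which $U(1)$ acts by scalar multiplication.

**Proposition 7.2.** *The action on $\mathsf I_N$ is an algebra isomorphism $\mathsf A_N\simeq\mathrm{End}(\mathsf I_N)$. In particular, $\dim\mathsf I_N=|\mathsf E_N|^{1/2}$. After multiplication by $(\mu(N)\dim\mathsf I_N)^{-1/2}$, this isomorphism is unitary for the Hilbert-Schmidt product.*

*Proof.* The map is onto by Burnside's theorem. The pairing is perfect, so an element of $\mathsf H_N$ outside $U(1)$ is conjugate to a different multiple of itself, and hence is traceless. Elements over distinct classes are therefore Hilbert-Schmidt orthogonal, each of squared norm $\dim\mathsf I_N$. This gives injectivity and the last claim. ∎

### 7.3 The square root

**Proposition 7.3.** *For every bordism $M$ from $N_0$ to $N_1$, there is an operator $\psi:\mathsf I_{N_0}\to\mathsf I_{N_1}$, unique up to a phase, such that $\mathcal R(M,0)x=\psi x\psi^*$.*

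*Proof.* Put $\Phi=\mathcal R(M,0)$ and $U=\mathrm{Hom}(\mathsf I_{N_0},\mathsf I_{N_1})$. We regard $\Phi$ as an element of $U\otimes\bar U$, where $\psi\otimes\bar\phi$ stands for $x\mapsto\psi x\phi^*$.

For a discrete field $e$ on $M$, pick a unit vector $s\in\mathcal S(N_0,e)$ and put $t=\mathcal S(M,e)s$. The unitary operator

$$\rho(e)\psi=t\,\psi\,s^{-1}$$

on $U$ does not depend on $s$. By (7.1), $\rho(e)\rho(e')=\rho(e+e')$, so these operators commute. Translating the summation variable of (6.1) by $e$ gives

$$\Phi(sx)=t\,\Phi(x),\qquad\Phi(xs)=\Phi(x)\,t.$$

Thus $\Phi\in U^\rho\otimes\overline{U^\rho}$, where $U^\rho$ is the subspace of invariant vectors.

We claim that $\dim U^\rho\le1$. By Poincaré-Lefschetz duality, a class in $\mathsf E_{\partial M}$ is orthogonal to the image of $H^n(M;\bar\Gamma)$ exactly when its coboundary in $H^{n+1}(M,\partial M;\bar\Gamma)$ vanishes. So this image is its own orthogonal, and its order is $|\mathsf E_{\partial M}|^{1/2}=\dim U$. By Proposition 7.2, operators $\rho(e)$ with distinct boundary classes are linearly independent. We thus have $\dim U$ independent commuting unitary operators on $U$. Their joint eigenspaces must be lines, which proves the claim.

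It follows that $\Phi(x)=\lambda\,\psi x\psi^*$ for some non-zero $\psi$ and some $\lambda\in\mathbb C$. By (6.1) and (7.1), $\Phi(1)$ is a positive multiple of the sum of the operators in a unitary representation of the finite group $H^n(M,N_0;\bar\Gamma)$. It is therefore positive semi-definite. So $\lambda\ge0$, and $\sqrt\lambda$ can be absorbed into $\psi$. Finally, $\psi\otimes\bar\psi$ determines $\psi$ up to a phase. ∎

Let $\psi_M$ be this operator, normalized using the unitary identifications of Proposition 7.2.

**Theorem 7.4.** *On admissible manifolds, there are unitary identifications*

$$\mathcal R(N,u)\simeq\mathcal S(N,u)\otimes\mathrm{End}(\mathsf I_N),\qquad\mathcal R(M,u)=\mathcal S(M,u)\otimes(x\mapsto\psi_Mx\psi_M^*).$$

*The irreducible Heisenberg modules $\mathsf I_N$ have dimension (1.2). The operators $\psi_M$ respect identities, composition, disjoint unions and adjoints up to phases. For closed $M$, we have $|\psi_M|^2=Z(M,0)$.*

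*Proof.* The formulas follow from (7.3) and Proposition 7.3. The product is compatible with disjoint unions, so $\mathsf I_{N\sqcup N'}\simeq\mathsf I_N\otimes\mathsf I_{N'}$, uniquely up to a phase. By Theorem 6.3, each of the stated identities holds exactly for $\psi_M\otimes\bar\psi_M$. Hence it holds up to a phase for $\psi_M$. ∎

**Proposition 7.5.** *For $\Lambda=\sqrt2\,\mathbb Z$ and any $\ell$, the operators $\psi_M$ cannot be made into a functor by multiplying them by non-zero numbers.*

*Proof.* Suppose that they can, and use the notation of Proposition 4.2. The ratio

$$\frac{q^2}{p^2}=\frac{|\langle\psi_{M_1},\psi_{M_2}\rangle|^2}{\|\psi_{M_1}\|^2\,\|\psi_{M_2}\|^2}$$

is unaffected by the rescaling. It equals $\frac12$ by Theorem 7.4 and (4.1). Proposition 4.2 allows only the values $1$ and $\frac14$. ∎

## A Wu classes

Let $\Gamma^{(2)}=\Lambda/(\Lambda\cap2\Lambda^*)$, with its perfect $\mathbb Z_2$-valued pairing. Put $m=n+1$ and $B_0=BSO\times BG$.

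**Lemma A.1.** *There is a unique class $\nu\in H^m(B_0;\bar\Gamma^{(2)})$ such that*

$$\int_Xy\cup y=\int_Xy\cup f^*\nu$$

*for every closed oriented $2m$-manifold $X$ with a local system, classified by $f:X\to B_0$, and every $y\in H^m(X;\bar\Gamma^{(2)})$.*

*Proof.* Both $\int_Xy\cup y$ and $f_*(y\cap[X])\in H_m(B_0;\bar\Gamma^{(2)})$ are additive bordism invariants of $(X,y)$. Cohomology is dual to homology over $\mathbb Z_2$. So it suffices to show that the second invariant takes all values, and that the first vanishes whenever the second does.

By surgery below the middle dimension [18, Theorem 1.2], we can make $f$ $m$-connected by attaching handles of index at most $m$ to $X\times I$. The class $y$ extends over these handles. For $m$-connected $f$, the map $f_*$ is onto on $H_m$. By the relative Hurewicz theorem, its kernel is spanned by classes $\Sigma\otimes\xi$, where $\xi\in\Gamma^{(2)}$ and $\Sigma$ is an immersed sphere that is null-homotopic in $B_0$.

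The normal bundle of $\Sigma$ is stably trivial, so its Euler number is even. Each double point contributes $(\xi,g\xi)+(g\xi,\xi)=0$ to the self-intersection, for some $g\in G$. Hence $\Sigma\otimes\xi$ has self-intersection zero. Since self-intersection is additive modulo 2, it vanishes on the whole kernel. ∎

Lemma C.3 of [1] states the same identity for the ordinary Wu class tensored with the characteristic element of $\Gamma^{(2)}$. Granting that lemma, uniqueness shows that our Wu structures are those of [1]. For constant $\bar\Gamma^{(2)}$, the lemma is Wu's classical formula. We have not been able to confirm it for general monodromy, and we do not use it. Theorems 6.3 and 7.4 hold for any fibration $B$ admitting an action, so they cover the structures of [1] whenever its action exists with the boundary formula stated there.
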